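\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\self}{\operatorname{sl}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

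\title[The braid index of algebraic alternating links]{The Murasugi-Przytycki formula for the braid index\\ of algebraic alternating knots and links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the braid index and the maximal self-linking number of every link having an alternating diagram that is algebraic in the sense of Conway. This proves the Murasugi-Przytycki conjecture for all such diagrams, including those for which the Morton-Franks-Williams inequality fails to detect the braid index. The proof strengthens that inequality by cutting a transverse link along convex Conway spheres.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we compute two complexity measures of links in a situation where the HOMFLY-PT polynomial alone does not determine them.

A reduced alternating diagram displays the crossing number and the genus of its link. Whether it also displays the braid index is an old open problem. To describe the difficulty, let $\D$ be a diagram of an oriented link $\L$, with writhe $\omega(\D)$ and with $s(\D)$ Seifert circles. Its {\it self-linking number} is $\self(\D) := \omega(\D)-s(\D)$. Denote by $\SL(\L)$ the maximum of $\self(\D)$ over all diagrams of $\L$. By \cite{Yam87}, the minimum of $s(\D)$ is the {\it braid index} $b(\L)$.

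We normalize the HOMFLY-PT polynomial by $a^{-1}\P(\D_+)-a\P(\D_-)=z\P(\D_0)$ and by the value $1$ on the unknot. According to H. Morton, J. Franks, and R. Williams \cite{Mor86,FW87},
\begin{align}
\tag{L}\label{L} \omega(\D)-s(\D)+1 &\leqslant \deg_a^-\P(\D),\\
\tag{R}\label{R} \deg_a^+\P(\D) &\leqslant \omega(\D)+s(\D)-1.
\end{align}
Hence
\begin{align}\tag{LR}\label{LR}
\tfrac12\left(\deg_a^+\P(\L)-\deg_a^-\P(\L)\right)+1\leqslant b(\L).
\end{align}

A diagram attaining both \eqref{L} and \eqref{R} realizes the braid index. I. Alekseev \cite{Ale22} described the positive diagrams with this property. Y. Diao, G. Hetyei, and P. Liu \cite{DHL20} proved that a reduced alternating diagram has it exactly when there are no lone\footnote{An edge of a graph is {\it lone} if no other edge has the same ends. Crossings are identified with edges of the Seifert graph $\Gamma(\D)$, whose vertices are the Seifert circles.} crossings. These criteria do not say what the braid index is when they fail.

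K. Murasugi and J. Przytycki \cite{MP93} proposed an answer. Choose a lone edge of the Seifert graph and contract all edges at one of its two ends. The {\it index} $\ind(\D)$ is the largest number of times this operation can be performed in succession. They proved\footnote{See \cite[Section 7]{Sto16} for a correction to the original argument.} that every diagram satisfies
\begin{align}\tag{MP}\label{MP}
b(\L)\leqslant s(\D)-\ind(\D).
\end{align}

\begin{conjecture}[\cite{MP93}]\label{MPConj}
For every alternating diagram, equality holds in \eqref{MP}.
\end{conjecture}

The braid index is known for two-bridge links and fibered alternating links \cite{Mur91}, for alternating diagrams without lone crossings \cite{DHL20}, and for alternating Montesinos links \cite{DEHL21}. A. Stoimenow confirmed the conjecture for knots of genus at most four \cite{Sto16} and for links of braid index at most four \cite{Sto06}. The main source of lower bounds in these works is \eqref{LR}. However, it was already found in \cite{MP93} that \eqref{LR} can be strict for alternating links.

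\subsection{Main results}

A diagram is {\it algebraic} \cite{Con70} if it is the closure of a tangle built from single crossings by tangle sums and rotations. The standard diagrams of two-bridge, pretzel, and Montesinos links are the simplest examples. In general, the sums may be nested to any depth.

Call a set of edges of a graph {\it admissible} if it contains fewer than half of the edges of every cycle. Let $\iota_+(\D)$ (resp. $\iota_-(\D)$) be the largest size of an admissible set of positive (resp. negative) crossings in $\Gamma(\D)$.

\begin{theorem}\label{Main}
Let $\D$ be an alternating algebraic diagram of an oriented link $\L$. Then
\begin{align*}
\SL(\L)&=\omega(\D)-s(\D)+2\iota_-(\D),\\
b(\L)&=s(\D)-\iota_+(\D)-\iota_-(\D)=s(\D)-\ind(\D).
\end{align*}
In particular, Conjecture \ref{MPConj} holds for all algebraic diagrams.
\end{theorem}

The theorem does not follow from \eqref{LR}. In Section \ref{Example}, we give an alternating algebraic diagram with $b(\L)=11$ for which the left-hand side of \eqref{LR} is at most $10$.

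The reason why \eqref{LR} can be strict is a cancellation among extreme terms of $\P$. We remove such cancellations as follows. A transverse representative of $\L$ singles out a lattice in the two-dimensional skein module of each Conway sphere, and \eqref{L} remains true if the tangle inside the sphere is replaced by any vector of that lattice. The lattices that arise form a very restricted family. As a result, in the situations where a cancellation could occur, the lattice is large enough to contain another vector for which it does not.

Splitting a link along a sphere in order to compute these invariants goes back to the work on connected sums of J. Birman and W. Menasco \cite{BM90} and, in the setting of convex surfaces, of J. Etnyre and K. Honda \cite{EH03}. The skein calculus of tangles is due to J. Conway \cite{Con70} and to W. B. R. Lickorish and K. Millett \cite{LM87}. Our treatment of lattices is modelled on the tree of ${\rm SL}_2$ over a valued field \cite{Ser80}.

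\subsection{Computing the invariants}

The proof shows that $\iota_-(\D)$ is given by the recursion of Definition \ref{Recursion}, which assigns two integers to each tangle. Applied to the mirror image $\overline{\D}$, the same recursion gives $\iota_+(\D)$.

\begin{corollary}
Given the tangle decomposition of an alternating algebraic diagram with $c$ crossings, one can compute $b(\L)$ and $\SL(\L)$ in $O(c)$ arithmetic operations.
\end{corollary}

Positive diagrams without nested Seifert circles are alternating. Those without lone crossings are treated in \cite{Ale22,DHL20}. For algebraic diagrams, lone crossings can now be allowed.

\begin{corollary}
If $\D$ is a positive algebraic diagram without nested Seifert circles, then $b(\L)=s(\D)-\iota_+(\D)$, and the maximal self-linking number of the mirror image of $\L$ is $\self(\overline{\D})+2\iota_+(\D)$.
\end{corollary}

\subsection{Other diagrams}

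We do not prove Conjecture \ref{MPConj} in general. Our argument needs spheres meeting the link in four points, and it assumes that they are visible in the alternating diagram. Thus it does not cover the arborescent links whose alternating diagrams hide a Conway sphere, such as the Borromean rings (see \cite{Thi91}).

Section 2 deals with the combinatorics of algebraic diagrams. In Section 3, we study lattices in the skein module of a tangle, and in Section 4, we extract them from a transverse link. Section 5 contains the proof of Theorem \ref{Main} and the example.

\section{Algebraic diagrams}

A {\it tangle diagram} is drawn in a square and has its four endpoints at the corners. The {\it sum} of two such diagrams is formed by placing them side by side and joining the neighbouring endpoints. A {\it closure} joins the four endpoints by two disjoint arcs outside the square.

We fix an oriented alternating algebraic diagram $\D$ together with a way of building it. Let $\A$ be the set of all tangles occurring in the construction, from the single crossings up to the tangle $T_\D$ whose closure is $\D$.

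\subsection{Three kinds of sums}

Smoothing all crossings of $T\in\A$ according to the orientation produces some number $s^\circ(T)$ of circles and two arcs, which we call the {\it terminals}. We always rotate $T$ so that the terminals connect the two left corners and the two right corners. The tangle is {\it odd} if both terminals point up or both point down, and {\it even} otherwise.

The graph $\Gamma(T)$ has the circles and the terminals as vertices and the crossings as edges. A {\it route} is a simple path between the terminals. For even $T$, let $\widehat\Gamma(T)$ be the graph obtained by identifying the terminals.

Comparing the terminals of two summands, we see that every $T\in\A$ other than a crossing arises from two tangles $T_1,T_2\in\A$ in one of the following ways.
\begin{enumerate}
\item[(S)] {\it Series sum.} The tangles stand side by side. A terminal of $T_1$ and a terminal of $T_2$ unite into a new circle. The parity of $T$ is the sum of the two parities.
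\item[(P)] {\it Parallel sum.} One tangle stands above the other. All three tangles have the same parity, and the two graphs are glued along both terminals.
\item[(I)] {\it Insertion.} The tangle $T_2$ is even, is rotated by a quarter turn, and stands beside $T_1$. The tangle $T$ has the parity of $T_1$, and $\Gamma(T)$ is $\Gamma(T_1)$ with $\widehat\Gamma(T_2)$ attached at one terminal.
\end{enumerate}
In cases (P) and (I), no new circle appears. Similarly, there are two kinds of closure. Either each terminal is closed up separately, and $\Gamma(\D)=\Gamma(T_\D)$, or $T_\D$ is even and the terminals unite into one circle, and $\Gamma(\D)=\widehat\Gamma(T_\D)$.

Colour the regions of $\D$ in checkerboard fashion. The regions to the left and to the right of a tangle have the same colour. Since $\D$ is alternating, this colour determines the sign of a single crossing. We use the same rule to call any $T\in\A$ {\it positive} or {\it negative}. In cases (S) and (P), all three tangles have the same sign. In case (I), $T_1$ has the sign of $T$, and $T_2$ has the opposite sign. Induction gives the following.

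\begin{observation}\label{Routes}
The length of a route of $T$ has the parity of $T$, and all crossings on the route have the sign of $T$. All crossings on a cycle of $\Gamma(\D)$ have the same sign.
\end{observation}

\subsection{A recursion}

\begin{definition}\label{Recursion}
We assign a pair of integers $(f,d)=(f(T),d(T))$ to each $T\in\A$. For even $T$, we also put $\hat f(T):=f+\min(0,\,d/2-1)$. A positive crossing receives $(0,1)$, and a negative one receives $(1,-1)$. If $T_i$ has the pair $(f_i,d_i)$, then $T$ receives
\begin{enumerate}
\item[(S)] $(f_1+f_2,\ d_1+d_2)$;
\item[(P)] assuming $d_1\geqslant d_2$, the pair $(f_1+f_2,\ d_2)$ if $d_1+d_2\geqslant 2$, and otherwise
$$\left(f_1+f_2+\tfrac12(d_1+d_2)-1,\ \min(p,\,2-d_1)\right),$$
where $p=1$ for odd tangles and $p=0$ for even ones;
\item[(I)] $(f_1+\hat f(T_2),\ d_1)$.
\end{enumerate}
Finally, $f(\D)$ is $f(T_\D)$ or $\hat f(T_\D)$, according to the kind of closure.
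\end{definition}

Note that $d(T)$ has the parity of $T$ and that $d(T)\geqslant1$ for positive $T$.

Given a set $F$ of edges, let the {\it weight} of a path or a cycle be the number of its edges outside $F$ minus the number of its edges in $F$. Our graphs are bipartite, so $F$ is admissible if and only if every cycle has weight at least $2$.

\begin{lemma}\label{Realize}
We have $f(\D)\leqslant\iota_-(\D)$.
\end{lemma}
\begin{proof}
Say that $T$ {\it realizes} $(f,d)$ if $\Gamma(T)$ has an admissible set of at least $f$ negative crossings for which all routes have weight at least $d$. Here $d$ has the parity of $T$.

Suppose that $F$ is admissible and that the least weight of a route is at most $0$. We claim that some edge of $F$ lies on all routes of least weight. This is clear for a crossing. In case (S), the least weight is at most $0$ in one of the summands, and we use induction. In case (P), the least weights in the two summands add up to at least $2$, so all lightest routes lie in one summand. In case (I), all routes lie in $T_1$. The claim follows.

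Removing this edge from $F$ keeps $F$ admissible. Since the weights of all routes have the same parity, we obtain:
\begin{equation}\label{Repair}
\text{if $T$ realizes $(f,d)$ and $d\leqslant0$, then $T$ realizes $(f-1,d+2)$.}
\end{equation}

We now show by induction that $T$ realizes $(f(T),d(T))$. The cycles of $\widehat\Gamma(T)$ come from cycles and routes of $\Gamma(T)$. Hence, by \eqref{Repair}, the statement for an even $T$ provides an admissible set of at least $\hat f(T)$ negative crossings in $\widehat\Gamma(T)$. This settles case (I) and the closure. Single crossings and case (S) are clear.

In case (P), each new cycle consists of one route from each summand. If $d_1+d_2\geqslant2$, we take the union of the two sets. Otherwise, let $d=\min(p,2-d_1)$. We use \eqref{Repair} to raise $d_2$ to $d$ and $d_1$ to $2-d$, which takes $1-\frac12(d_1+d_2)$ steps in total, and then take the union.
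\end{proof}

\subsection{Admissible sets and the index}

The next lemma is a part of P. Traczyk's theorem that the index of a bipartite graph equals its cycle index. We include a proof, which uses the method of lightest paths of A. Seb\H{o} \cite{Seb90}.

\begin{lemma}\label{Index}
We have $\iota_+(\D)+\iota_-(\D)\leqslant\ind(\D)$.
\end{lemma}
\begin{proof}
By Observation \ref{Routes}, the union of a positive and a negative admissible set is admissible. Thus it suffices to prove the following for a non-empty admissible set $F$ in a bipartite graph. There is a vertex $v$ incident to exactly one edge of $F$, this edge is lone, and the rest of $F$ stays admissible after all edges at $v$ are contracted.

Among the simple paths of least weight, choose a longest one, $P$, and let $v$ be an end of it. Every final segment of $P$ has weight at most $0$. In particular, the last edge $uv$ lies in $F$. It is lone because $F$ is admissible. Another edge of $F$ at $v$ would either extend $P$ to a lighter path or close a cycle of negative weight, so there is none.

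A new cycle of the contracted graph comes from a path $R$ that joins two distinct neighbours $y,y'$ of $v$, avoids $v$, and contains no other neighbour of $v$. We show that $R$ has positive weight. If $u\in\{y,y'\}$, then $R$ has the same weight as the cycle obtained by closing it through $v$. So let $u\notin R$.

Suppose that $P$ meets $R$, and let $t$ be the last vertex of $P$ on $R$. Each of the two parts into which $t$ divides $R$ forms a cycle with an edge at $v$ and the final segment of $P$ starting at $t$. Hence each part has weight at least $1$.

Suppose that $P$ misses $R$. Extending $P$ by $vy$ and any initial segment of $R$ gives a longer, hence heavier, path. So all initial segments of $R$ have non-negative weight, and likewise for $y'$. Therefore the first edge of $R$ has weight $1$, and the rest of $R$ has non-negative weight.
\end{proof}

\section{Lattices in the skein module}

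Let $\K=\mathbb{Q}(z)(a)$. Expand a non-zero $\lambda\in\K$ as a Laurent series in $a$. Let $\val\lambda$ be the lowest exponent, and call the corresponding coefficient, a rational function of $z$, the {\it leading coefficient}. Let $\deg\lambda$ be its degree in $z$, that is, the degree of the numerator minus that of the denominator. Both $\val$ and $\deg$ are additive on products, and we set $\val0=\infty$. Put
$$\O=\{\lambda:\val\lambda\geqslant0\},\qquad \delta=\frac{a^{-1}-a}{z},\qquad \theta=a\delta,\qquad \overline\P=\delta\P.$$
Then $\theta$ is a unit of $\O$, and \eqref{L} reads $\self(\D)\leqslant\val\overline\P(\D)$. Both $\delta^2-1$ and $\delta^2-2$ have valuation $-2$ and leading coefficient $z^{-2}$.

\subsection{Coordinates}

Let $V(T)$ be the $\K$-vector space spanned by the oriented tangles with the same boundary as $T$, modulo isotopy and the skein relation. We write $[t]$ for the class of a tangle $t$. This space is two-dimensional \cite{LM87}. We use the basis $o,c$, where $o$ is the class of two vertical arcs and
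$$c=\begin{cases}a^{-1}[\text{a positive crossing}]&\text{if $T$ is odd},\\ a^{-1}[\text{two horizontal arcs}]&\text{if $T$ is even}.\end{cases}$$
For $v\in V(T)$, write $a^{s^\circ(T)-\omega(T)}v=\alpha o+\beta c$ and define the {\it coordinates}
$$e=\theta\alpha+\beta,\qquad e'=\begin{cases}a\beta&\text{if $T$ is odd},\\ \beta&\text{if $T$ is even}.\end{cases}$$
For even $T$, we also define $\hat e$ and $\hat e'$ by
\begin{equation}\label{Hat}
\theta\hat e=e+(\delta^2-1)e',\qquad \theta\hat e'=e-e'.
\end{equation}
If $T$ is a crossing, then $[T]$ has coordinates $(1,a)$ when it is positive and $(a^2,a)$ when it is negative.

Each of the three sums induces a bilinear map $V(T_1)\times V(T_2)\to V(T)$, which we denote by $v_1*v_2$. A link containing $T$ induces a linear function on $V(T)$, namely, the value of $\overline\P$ after substitution for $T$.

\begin{lemma}\label{Formulas}
If $v_i$ has coordinates $(e_i,e_i')$, then the coordinates of $v_1*v_2$ are given by
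\begin{enumerate}
\item[(S)] $e=e_1e_2$ and $e'=e_1'e_2'$;
\item[(P)] $\theta e=e_1e_2+(\delta^2-1)e_1'e_2'$ and $\theta e'=e_1e_2'+e_1'e_2+\kappa e_1'e_2'$, where $\kappa=-a-a^{-1}$ for odd tangles and $\kappa=\delta^2-2$ for even ones;
\item[(I)] $e=e_1\hat e_2$ and $e'=e_1'\hat e_2'$.
\end{enumerate}
The function induced by $\D$ on $V(T_\D)$ is $a^{\self(\D)}\theta e$ if the terminals are closed up separately, and $a^{\self(\D)}\theta\hat e$ otherwise.
\end{lemma}
\begin{proof}
It is enough to check the formulas on the basis. In case (S), the new circle contributes a factor $a$ to the normalization. With this factor included, the skein relation gives $o\cdot o=\theta o$ and $o\cdot c=c\cdot o=o$. Besides, $c\cdot c=zo+a^2c$ if both tangles are odd, and $c\cdot c=c$ otherwise.

In case (P), $o$ is the unit. We have $c^2=o+zc$ in the odd case and $c^2=a^{-2}\theta c$ in the even case.

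A quarter turn sends an even vector $\alpha o+\beta c$ to $a(a^{-2}\beta o+\alpha c)$, and the vector in parentheses has coordinates $(\hat e,\hat e')$. Hence (I) follows from (S).

The first closure sends $o,c$ to $\delta^2,a^{-1}\delta$ and has $s^\circ(T_\D)+2$ Seifert circles. The second one sends them to $\delta,a^{-1}\delta^2$ and has $s^\circ(T_\D)+1$ Seifert circles.
\end{proof}

In terms of the ratio $r=e'/e$, formula (P) becomes
\begin{equation}\label{Parallel}
\theta e=e_1e_2\Delta,\qquad r=\frac{r_1+r_2+\kappa r_1r_2}{\Delta},\qquad\text{where }\ \Delta=1+(\delta^2-1)r_1r_2.
\end{equation}

\subsection{Braid lattices}

Let $B_0$ be a ball with two incoming endpoints below the equator and two outgoing endpoints above it. In its skein module, consider the lattice
$$\Lambda_0=\O o+\O c=\{v:\val e\geqslant0,\ \val e'\geqslant1\},$$
where the coordinates are taken without a normalizing factor.

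\begin{definition}
Let $B$ be the ball of a tangle $T$. A {\it braid lattice} in $V(T)$ is an $\O$-module of the form $\lambda\, g(\Lambda_0)$, where $\lambda\in\K\setminus\{0\}$ and $g\colon B_0\to B$ is an orientation-preserving homeomorphism that sends incoming endpoints to incoming ones and outgoing endpoints to outgoing ones.
\end{definition}

The next lemma expresses the scarcity of braid lattices.

\begin{lemma}\label{Saturation}
Let $M\subset V(T)$ be a braid lattice. Suppose that $v\in M$ has non-zero coordinates, that $\val r(v)$ has the parity of $T$, and that $\deg r(v)>2$. Then $M$ contains every vector $w$ with $\val e(w)\geqslant\val e(v)$ and $\val e'(w)\geqslant\val e'(v)$.
\end{lemma}
\begin{proof}
{\bf Step 1.} Adding a crossing in series is induced by a homeomorphism of the ball, so it takes braid lattices to braid lattices. It changes the parity, acts diagonally on the coordinates, and multiplies $r$ by $a^{\pm1}$. After several such moves and a rescaling, we may assume that the ball is $B_0$, that $\val e(v)=0$, and that $\val e'(v)=1$. We have to prove that $M\supset\Lambda_0$.

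{\bf Step 2.} Let $\sigma$ be the half twist of the two upper endpoints, and let $h$ be the full twist of the two right endpoints, both chosen so as to add positive crossings. Up to scalars, $\sigma$ acts as multiplication by $c$ in parallel, and $h$ acts as multiplication by two positive crossings in series. By Lemma \ref{Formulas}, these operators have the following matrices in the coordinates $(e,e')$:
$$\sigma=\theta^{-1}\begin{pmatrix}1&a(\delta^2-1)\\ a&-a^2\end{pmatrix},\qquad h=\begin{pmatrix}1&0\\0&a^2\end{pmatrix}.$$
Since $c^{-1}=c-zo$, we have $\sigma\Lambda_0=\Lambda_0$.

Essential curves on the four-punctured sphere correspond to primitive vectors $\pm(p,q)$ in $\mathbb{Z}^2$. Let the equator be $(1,0)$. Then the curves separating the incoming endpoints from the outgoing ones are those with even $q$. The twists $\sigma^{\pm1}$ and $h^{\pm1}$ act by $p\mapsto p\pm q$ and $q\mapsto q\pm2p$. By the Euclidean algorithm, every such curve is the image of the equator under a word in $\sigma$ and $h$. A homeomorphism preserving the equator and both pairs of endpoints is isotopic to a product of half twists in the two hemispheres, so it preserves $\Lambda_0$ up to a scalar. Therefore, up to a scalar, $M$ is the image of $\Lambda_0$ under a word in $\sigma$ and $h$.

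The matrix $\sigma h^{-1}$ has trace zero, so its square is a scalar. Modulo scalars, this gives $h^{-1}=\sigma^{-1}h\sigma^{-1}$ and $h\sigma^{-1}h=\sigma$. Consequently, $M$ is proportional to
$$M'=\sigma^{n_1}h\,\sigma^{n_2}h\cdots\sigma^{n_j}h\,\Lambda_0,\qquad\text{where } j\geqslant0\text{ and }n_2,\dots,n_j\ne-1.$$
If $j=0$, then $M\supset\Lambda_0$ because $v\in M$. So let $j\geqslant1$.

{\bf Step 3.} Define polynomials $F_n$ for $n\in\mathbb{Z}$ by $F_0=0$, $F_1=1$, and $F_{n+1}=zF_n+F_{n-1}$. For $n\neq0$, the degree of $F_n$ is $|n|-1$. We have $c^n=F_{n-1}o+F_nc$. Hence, for this vector,
\begin{equation}\label{Directions}
(e,\ e'/a)\equiv(F_{n+1}/z,\ F_n)\pmod a.
\end{equation}

We claim that $M'=\O m+a^{2j}\Lambda_0$ for some $m\equiv c^{n_1}\pmod{a\Lambda_0}$. For $j=1$, this follows from $h\Lambda_0=\O o+a^2\Lambda_0$. For $j>1$, the lattice $\sigma^{n_2}h\cdots\sigma^{n_j}h\Lambda_0$ equals $\O m'+a^{2j-2}\Lambda_0$ by induction. As $n_2\ne-1$, the coordinate $e(m')$ is a unit by \eqref{Directions}. Thus $hm'$ is congruent to a unit multiple of $o$ modulo $a^2\Lambda_0$, and $h\Lambda_0=\O hm'+a^2\Lambda_0$. It follows that
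$$h\left(\O m'+a^{2j-2}\Lambda_0\right)=\O hm'+a^{2j}\Lambda_0.$$
Applying $\sigma^{n_1}$ proves the claim.

The ratio $zF_n/F_{n+1}$ is $0$, or is $\infty$, or has degree at most $2$. Since $\deg r(v)>2$, the vectors $m$ and $v$ are independent modulo $a\Lambda_0$, so they form a basis of $\Lambda_0$. Write $M=\lambda M'=\O\lambda m+\O\lambda a^{2j}v$. Since $v\in M$, we have $\val(\lambda a^{2j})\leqslant0$. Therefore $M\supset\lambda a^{2j}\Lambda_0\supset\Lambda_0$.
\end{proof}

\section{Cutting transverse links}

We consider positively transverse links in the standard contact sphere $(S^3,\xi)$. A closed braid is a transverse link with the same self-linking number as its diagram, and every transverse link is transversely isotopic to a closed braid \cite{Ben83}. Together with \cite{Yam87}, this shows that $\SL(\L)$ is the largest self-linking number of a transverse representative of $\L$. By \eqref{L}, every transverse link $\X$ satisfies
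\begin{equation}\label{TL}
\self(\X)\leqslant\val\overline\P(\X).
\end{equation}

Let $B$ be a ball whose boundary $S$ meets $\X$ transversally in four points. All transverse tangles below, on either side of $S$, are assumed to coincide with $\X$ near $S$.

\subsection{Caps}

\begin{lemma}\label{Caps}
After a $C^0$-small isotopy of $S$ through spheres transverse to $\X$, there are transverse tangles $\tau_0,\tau_1$ inside $B$ and $\tau^0,\tau^1$ outside $B$, all lying in a small neighbourhood of $S$, such that:
\begin{enumerate}
\item[(i)] some orientation-preserving homeomorphism $B_0\to B$ takes the trivial two-strand braid to $\tau_0$ and the positive crossing to $\tau_1$;
\item[(ii)] the link $\tau_i\cup\tau^j$ is isotopic to the closed two-strand braid with $i+j$ positive crossings, and its self-linking number is $i+j-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Giroux's theory of convex surfaces, see \cite{Gir91} and \cite[Section 4.8]{Gei08}.

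Near each point of $S\cap\X$, choose cylindrical coordinates $(\rho,\varphi,t)$ in which $\xi=\ker(dt+\rho^2d\varphi)$ and $\X$ is the $t$-axis. Isotope $S$ so that it is $\{t=0\}$ near the point. The four points are now non-degenerate singularities of the characteristic foliation. A small perturbation away from them makes $S$ convex, that is, transverse to a contact vector field $Y$ pointing out of $B$. We may take the Hamiltonian of $Y$ to be constant near the four points, so that $Y$ is tangent to $\X$ there.

Multiply the Hamiltonian by a cut-off function of the flow parameter. The new vector field remains tangent to $\X$, because $\xi$ is tangent to the flow images of $S$ along $\X$. Its flow identifies a small neighbourhood of $S$ with $S\times\mathbb{R}$, where $\xi$ is $\mathbb{R}$-invariant and $\X$ consists of four vertical lines. Since $\xi$ is tight, the dividing set of $S$ is a single curve. It separates a disk $R_+$, containing the outgoing points, from a disk $R_-$, containing the incoming ones.

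Two invariant contact structures on $S\times\mathbb{R}$ with the same regions $R_\pm$ are joined by a path of invariant contact structures. This is the proof of Giroux's flexibility theorem. By Gray's theorem, they are equivariantly contactomorphic. Over $R_\pm$, the structure is the contactization of an exact symplectic disk, so compactly supported Hamiltonian isotopies of $R_\pm$ lift to equivariant contact isotopies. These move the four vertical lines to any prescribed positions over $R_\pm$. Therefore, the collar with its four lines is the same in all cases, and it is enough to construct the tangles in one model collar.

Take $S^3=\mathbb{R}^3\cup\{\infty\}$ with $\xi=\ker(dt+\rho^2d\varphi)$, the unit sphere $S$, and $Y=2t\partial_t+\rho\partial_\rho$. The collar is $\mathbb{R}^3\setminus\{0\}$. The $t$-axis together with $\infty$ is a closed one-strand braid. Near it, take a trivial closed two-strand braid that misses $0$ and $\infty$ and follows flow lines of $Y$ near $S$. Inserting $i$ positive crossings inside $S$ and $j$ outside gives $\tau_i$ and $\tau^j$. Using the flow, we can push them towards the two ends of the collar, so that they are vertical over any given compact part of it.

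Link types and linking numbers in the collar do not depend on its orientation-preserving embedding in $S^3$. Besides, $\xi$ has only one homotopy class of trivializations over the collar. Hence (i) and (ii) pass from the model to the given sphere.
\end{proof}

\subsection{The lattice of a sphere}

Let $t_1,t_2$ be transverse tangles inside $B$, and let $u_1,u_2$ be transverse tangles outside. Then
\begin{equation}\label{Local}
\self(t_1\cup u_1)-\self(t_2\cup u_1)=\self(t_1\cup u_2)-\self(t_2\cup u_2).
\end{equation}
Indeed, the self-linking number is the linking number with the push-off along a fixed nowhere vanishing section of $\xi$. By the bilinearity of the Gauss integral, the difference of the two sides is a sum of two linking numbers between the cycles $t_1-t_2$ and $u_1-u_2$, one of them pushed off. These cycles lie in disjoint balls, so both linking numbers vanish.

For a transverse tangle $t$ in $B$, let $\X_t$ be the link obtained by substituting $t$ for $\X\cap B$. Put
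$$\langle t\rangle:=a^{\self(\X)-\self(\X_t)}[t],\qquad M_B:=\O\langle\tau_0\rangle+\O\langle\tau_1\rangle.$$
By \eqref{Local} and Lemma \ref{Caps}(ii), $\self(\X_{\tau_1})=\self(\X_{\tau_0})+1$. Hence, by Lemma \ref{Caps}(i), $M_B$ is a braid lattice.

\begin{lemma}\label{Membership}
We have $\langle t\rangle\in M_B$ for every transverse tangle $t$ in $B$.
\end{lemma}
\begin{proof}
For $j=0,1$, consider the linear function $\phi_j(v)=a^{-\self((\X\cap B)\cup\tau^j)}\,\overline\P(v\cup\tau^j)$. By \eqref{Local} and \eqref{TL},
$$\phi_j(\langle t\rangle)=a^{-\self(t\cup\tau^j)}\,\overline\P(t\cup\tau^j)\in\O.$$
By Lemma \ref{Caps}(ii), the values $\phi_j(\langle\tau_i\rangle)$ form the matrix
$$\begin{pmatrix}\theta^2&\theta\\ \theta&\theta^2+z\theta\end{pmatrix}.$$
Its determinant is congruent to $z^{-4}$ modulo $a$, so it is invertible over $\O$. Thus $M_B$ consists of all vectors on which both $\phi_0$ and $\phi_1$ take values in $\O$.
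\end{proof}

\begin{proposition}\label{Lattices}
Let $\X$ be a transverse representative of $\L$. There are braid lattices $M_T\subset V(T)$, one for each $T\in\A$, such that:
\begin{enumerate}
\item[(i)] $[T]\in M_T$;
\item[(ii)] if $T$ is a sum of $T_1$ and $T_2$, then $M_{T_1}*M_{T_2}\subset M_T$;
\item[(iii)] on $M_{T_\D}$, the function induced by $\D$ takes values of valuation at least $\self(\X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Identify $\X$ with the link drawn by $\D$. The tangles $T\in\A$ occupy balls $B_T$ with disjoint boundary spheres. Apply Lemma \ref{Caps} to all these spheres, using disjoint neighbourhoods, and put $M_T=M_{B_T}$.

Assertion (i) is Lemma \ref{Membership} for $t=\X\cap B_T$. For (ii), substitute a cap $\tau_i$ of $B_{T_1}$ for $T_1$ and a cap $\tau_j'$ of $B_{T_2}$ for $T_2$. This gives a transverse tangle $t$ in $B_T$. By \eqref{Local}, the two changes of the self-linking number add up, so $\langle t\rangle=\langle\tau_i\rangle*\langle\tau'_j\rangle$. By Lemma \ref{Membership}, this vector lies in $M_T$. For (iii), apply \eqref{TL} to the links $\X_{\tau_0}$ and $\X_{\tau_1}$ associated with $B_{T_\D}$.
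\end{proof}

\section{Proof of Theorem \ref{Main}}

The key step is the following bound.

\begin{proposition}\label{Bound}
Every transverse representative $\X$ of $\L$ satisfies $\self(\X)\leqslant\self(\D)+2f(\D)$.
\end{proposition}

We first deduce the theorem from it. The mirror image $\overline{\D}$ is alternating and algebraic, and $\iota_-(\overline{\D})=\iota_+(\D)$. Let $\X$ be a closed braid representing $\L$ on $b(\L)$ strands, and let $\overline{\X}$ be its mirror image. By Proposition \ref{Bound}, Lemma \ref{Realize}, Lemma \ref{Index}, and \eqref{MP},
\begin{align*}
-2b(\L)=\self(\X)+\self(\overline{\X})&\leqslant-2s(\D)+2f(\D)+2f(\overline{\D})\\
&\leqslant-2s(\D)+2\iota_-(\D)+2\iota_+(\D)\\
&\leqslant-2s(\D)+2\ind(\D)\leqslant-2b(\L).
\end{align*}
Hence all these inequalities are equalities. This gives the formulas for $b(\L)$. It also shows that $f(\D)=\iota_-(\D)$ and that $\X$ attains the bound of Proposition \ref{Bound}, which gives the formula for $\SL(\L)$. Theorem \ref{Main} and both corollaries follow.

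\subsection{Proof of Proposition \ref{Bound}}

Take the lattices of Proposition \ref{Lattices}. Consider the subring
$$\O^\circ=\{\lambda:\val\lambda>0\}\cup\{\lambda:\val\lambda=0,\ \deg\lambda\leqslant0\}$$
of $\O$. Its units are the elements with $\val\lambda=\deg\lambda=0$.

Call a vector $v\in M_T$ {\it good} if $\val e=2f(T)$ and its ratio $r=e'/e$ satisfies the following condition:
\begin{enumerate}
\item[($+$)] for positive $T$, we have $r\in a\O^\circ$ if $T$ is odd and $r\in a^2\O^\circ$ if $T$ is even;
\item[($-$)] for negative $T$, we have $\val r=d(T)$ and $\deg r\geqslant\max(0,2d(T))$.
\end{enumerate}
Suppose that $T$ is negative, that $d=d(T)\geqslant2$, and that $M_T$ contains a good vector. This vector has $\deg r\geqslant4$. By Lemma \ref{Saturation},
\begin{equation}\label{Free}
M_T\text{ contains the vectors with coordinates }(a^{2f(T)},\,0)\text{ and }(a^{2f(T)},\,a^{2f(T)+d}).
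\end{equation}
This is the step at which we gain over \eqref{L}.

\begin{claim}\label{Closing}
Suppose that $T$ is even and $M_T$ contains a good vector. Then $M_T$ contains a vector with $\val\hat e=2\hat f(T)$ and $\hat e'/\hat e\in\O^\circ$. If $T$ is positive, then $\hat e'/\hat e$ is a unit of $\O^\circ$.
\end{claim}
\begin{proof}
By \eqref{Hat},
$$\theta\hat e=e\left(1+(\delta^2-1)r\right),\qquad \frac{\hat e'}{\hat e}=\frac{1-r}{1+(\delta^2-1)r}.$$
If $T$ is positive, we take a good vector. Then $(\delta^2-1)r\in z^{-2}\O^\circ$, so the numerator and the denominator are units of $\O^\circ$, and $\hat f=f$. If $T$ is negative and $d\geqslant2$, we take the first vector of \eqref{Free}, for which $r=0$. If $T$ is negative and $d\leqslant0$, we take a good vector. Then the denominator has valuation $d-2$, and the numerator has valuation at least $d$. Hence $\val\hat e=2f+d-2=2\hat f$ and $\hat e'/\hat e\in a^2\O$.
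\end{proof}

\begin{claim}\label{Good}
For every $T\in\A$, the lattice $M_T$ contains a good vector.
\end{claim}
\begin{proof}
If $T$ is a crossing, then $[T]$ is good. Otherwise, by induction, $M_{T_1}$ and $M_{T_2}$ contain good vectors $v_1$ and $v_2$. By Proposition \ref{Lattices}(ii), the product of any vectors of $M_{T_1}$ and $M_{T_2}$ lies in $M_T$.

In case (S), both $e$ and $r$ are multiplicative, so $v_1*v_2$ is good. In case (I), replace $v_2$ by the vector of Claim \ref{Closing}. Then $e=e_1\hat e_2$ and $r=r_1\hat e_2'/\hat e_2$. The tangles $T$ and $T_2$ have opposite signs, so $v_1*v_2$ is good.

In case (P), we use \eqref{Parallel}. Suppose that $T$ is positive. Then $(\delta^2-1)r_1r_2\in z^{-2}\O^\circ$, so $\Delta$ is a unit of $\O^\circ$. Besides, $a\kappa\in\O^\circ$ in the odd case and $a^2\kappa\in\O^\circ$ in the even case. Hence $v_1*v_2$ is good.

It remains to treat a parallel sum of negative tangles. Let $d_1\geqslant d_2$. There are four possibilities.

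{\it First, $d_1\geqslant2$ and $d_1+d_2\geqslant2$.} Replace $v_1$ by the first vector of \eqref{Free}. Then $\Delta=1$ and $r=r_2$, so the product is good.

{\it Second, $d_1\geqslant2$ and $d_1+d_2\leqslant0$.} Replace $v_1$ by the second vector of \eqref{Free}, so that $r_1=a^{d_1}$. Let $\gamma$ be the leading coefficient of $r_2$. Then $\Delta$ has valuation $d_1+d_2-2$ and leading coefficient $\gamma z^{-2}$, whence $\val e=2f(T)$. The numerator of $r$ has valuation $d_2$. Its leading coefficient is $\gamma$ if $d_1>2$ and $\gamma(1+z^{-2})$ if $d_1=2$. Thus $\val r=2-d_1=d(T)\leqslant0$ and $\deg r=2$, so the product is good.

{\it Third, the tangles are even and $d_1\leqslant0$.} Both in $\Delta$ and in the numerator of $r$, the term containing $r_1r_2$ has strictly smaller valuation than the others, namely, $d_1+d_2-2$. The leading coefficients of these two terms agree. Hence $\val e=2f(T)$ and $\val r=\deg r=0=d(T)$, so $v_1*v_2$ is good.

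{\it Fourth, the tangles are odd and $d_1\leqslant1$.} Let $\eta_i\in\mathbb{Q}(z)$ be the residue of $a/r_i\in\O$ modulo $a$. By ($-$), either $\eta_i=0$ or $\eta_i$ has degree at most $-2$. Modulo $a$, we have
$$\frac{a^2\Delta}{r_1r_2}\equiv\eta_1\eta_2+z^{-2},\qquad \frac{a(r_1+r_2+\kappa r_1r_2)}{r_1r_2}\equiv\eta_1+\eta_2-1.$$
These residues are non-zero, of degrees $-2$ and $0$ respectively. Hence $\val\Delta=d_1+d_2-2$, and so $\val e=2f(T)$. Moreover, $\val r=1=d(T)$ and $\deg r=2$. Thus $v_1*v_2$ is good.
\end{proof}

By Claims \ref{Closing} and \ref{Good} and by Lemma \ref{Formulas}, the function induced by $\D$ takes a value of valuation $\self(\D)+2f(\D)$ on $M_{T_\D}$. By Proposition \ref{Lattices}(iii), this number is at least $\self(\X)$. Proposition \ref{Bound} is proved.

\subsection{An example}\label{Example}

All crossings in this example are negative. Let $x$ be a single crossing, and let $y$ be the parallel sum of two crossings. Let $u$ be the parallel sum of two tangles: three copies of $y$ in series and three copies of $x$ in series. Let $T$ be the series sum of five copies of $y$, one copy of $x$, and two copies of $u$. Close $T$ so that its terminals unite. The result is a reduced alternating algebraic diagram $\D$ with $29$ crossings and $16$ Seifert circles.

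Definition \ref{Recursion} and formula \eqref{Parallel} give the following data, where $e$ and $r$ refer to the skein classes of the tangles themselves:
$$\begin{array}{c|cccc}
 & x & y & u & T\\ \hline
(f,d) & (1,-1) & (0,1) & (2,-1) & (5,2)\\
\val e & 2 & 0 & 4 & 10\\
\text{lowest term of } r & a^{-1} & -z^2a & -z^{-4}a^{-1} & -z^2a^2
\end{array}$$
Thus $\iota_-(\D)=5$ and $\iota_+(\D)=0$, and Theorem \ref{Main} gives $b(\L)=11$.

On the other hand, the constant term of $1+(\delta^2-1)r$ vanishes for $T$, so $\val\hat e>10$. All powers of $a$ in $\P(\D)$ have the same parity. Therefore $\deg_a^-\P(\D)\geqslant\omega(\D)-s(\D)+13$. Together with \eqref{R}, this shows that the left-hand side of \eqref{LR} is at most $10$.

\begin{thebibliography}{DEHL21}
\bibitem[Ale22]{Ale22} I. Alekseev, {\it Sharpness of the Morton-Franks-Williams inequality for positive knots and links}, arXiv:2211.16434.
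\bibitem[Ben83]{Ben83} D. Bennequin, {\it Entrelacements et \'equations de Pfaff}, Ast\'erisque 107--108 (1983), 87--161.
\bibitem[BM90]{BM90} J. S. Birman, W. W. Menasco, {\it Studying links via closed braids IV: composite links and split links}, Invent. Math. 102 (1990), 115--139.
\bibitem[Con70]{Con70} J. H. Conway, {\it An enumeration of knots and links, and some of their algebraic properties}, in: Computational Problems in Abstract Algebra, Pergamon, Oxford, 1970, 329--358.
\bibitem[DEHL21]{DEHL21} Y. Diao, C. Ernst, G. Hetyei, P. Liu, {\it A diagrammatic approach for determining the braid index of alternating links}, J. Knot Theory Ramifications 30 (2021); arXiv:1901.09778.
\bibitem[DHL20]{DHL20} Y. Diao, G. Hetyei, P. Liu, {\it The braid index of reduced alternating links}, Math. Proc. Cambridge Philos. Soc. 168 (2020); arXiv:1701.07366.
\bibitem[EH03]{EH03} J. B. Etnyre, K. Honda, {\it On connected sums and Legendrian knots}, Adv. Math. 179 (2003), 59--74.
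\bibitem[FW87]{FW87} J. Franks, R. F. Williams, {\it Braids and the Jones polynomial}, Trans. Amer. Math. Soc. 303 (1987), 97--108.
\bibitem[Gei08]{Gei08} H. Geiges, {\it An Introduction to Contact Topology}, Cambridge University Press, 2008.
\bibitem[Gir91]{Gir91} E. Giroux, {\it Convexit\'e en topologie de contact}, Comment. Math. Helv. 66 (1991), 637--677.
\bibitem[LM87]{LM87} W. B. R. Lickorish, K. C. Millett, {\it A polynomial invariant of oriented links}, Topology 26 (1987), 107--141.
\bibitem[Mor86]{Mor86} H. R. Morton, {\it Seifert circles and knot polynomials}, Math. Proc. Cambridge Philos. Soc. 99 (1986), 107--109.
\bibitem[Mur91]{Mur91} K. Murasugi, {\it On the braid index of alternating links}, Trans. Amer. Math. Soc. 326 (1991), 237--260.
\bibitem[MP93]{MP93} K. Murasugi, J. H. Przytycki, {\it An index of a graph with applications to knot theory}, Mem. Amer. Math. Soc. 106 (1993), no. 508.
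\bibitem[Seb90]{Seb90} A. Seb\H{o}, {\it Undirected distances and the postman-structure of graphs}, J. Combin. Theory Ser. B 49 (1990), 10--39.
\bibitem[Ser80]{Ser80} J.-P. Serre, {\it Trees}, Springer, 1980.
\bibitem[Sto06]{Sto06} A. Stoimenow, {\it Properties of closed 3-braids}, arXiv:math/0606435.
\bibitem[Sto16]{Sto16} A. Stoimenow, {\it Diagram Genus, Generators, and Applications}, CRC Press, 2016; arXiv:1101.3390.
\bibitem[Thi91]{Thi91} M. B. Thistlethwaite, {\it On the algebraic part of an alternating link}, Pacific J. Math. 151 (1991), 317--333.
\bibitem[Yam87]{Yam87} S. Yamada, {\it The minimal number of Seifert circles equals the braid index of a link}, Invent. Math. 89 (1987), 347--356.
\end{thebibliography}

\end{document}
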